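# Monoidal Contexts from the Universal Property of Bimodules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Earnshaw, Hefford and Román characterized the contexts of a monoidal category by two universal properties: spliced arrows form a cofree produoidal category, and contexts form its free normalization. We give a short proof of this theorem. It rests on a lemma about a single tensor product: a lax monoidal functor into $M$-bimodules is a lax monoidal functor $G$ together with a monoid map $M\to GI$. The lemma constructs the normalization with all of its axioms, and it reduces the universal property to solving one equation. No coherence theorem for duoidal categories is used.

## I. Introduction

A morphism in a monoidal category describes a finished process. A participant in a protocol is an unfinished one: it sends a message, keeps some memory, and waits for a reply that somebody else must compute. We can write it as a morphism with a hole,
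$$f ⨾ (\mathrm{id}_M\otimes\blacksquare\otimes\mathrm{id}_{M'}) ⨾ g .$$
Earnshaw, Hefford and Román [EHR23] call these expressions *monoidal contexts*.

### A. Holes and Wires

Holes can be arranged in sequence $(\triangleleft)$ or in parallel $(\otimes)$, and the two arrangements make up a *produoidal category*. If no wires may run beside the holes, we get the produoidal category $\mathcal T\mathbb C$ of *spliced monoidal arrows*. It has two different units: $N$ consists of the arrows of $\mathbb C$, and $I$ consists of arrows cut in two at the unit object. If wires are allowed, we get the produoidal category $\mathcal M\mathbb C$ of contexts. It is *normal*, meaning that its units agree.

The main theorem of [EHR23] says that $\mathcal T\mathbb C$ is cofree over $\mathbb C$, and that $\mathcal M\mathbb C$ is the free normal produoidal category over $\mathcal T\mathbb C$.

### B. Reasoning with Bimodules

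A wire $\mathrm{id}_M$ is an element of $N$. Adding wires on both sides of a hole therefore makes a free $N$-bimodule in presheaves. Passing to presheaves reverses functors, so the theorem asks when a functor $G$ *lifts* to bimodules.

A lift turns out to be a monoid map $g\colon N\to GI$. A functor that respects both tensors already comes with a monoid map $N\to GN$. When its domain is normal, this determines $g$. Our proof can be summarized as follows.

> Normalization is free on produoidal categories because bimodules are cofree on their presheaves.

### C. Related Work

*Earlier proofs.* The proof in [EHR23, Appendices C–F] builds the structure maps of $\mathcal T\mathbb C$, of a general normalization $\mathcal N\mathbb V$, and of $\mathcal M\mathbb C$ by separate coend calculations. It then shows that $\mathcal N$ is a functor, makes it an idempotent monad, and classifies its algebras. Román's thesis [Rom23, §§3.4–3.5] proceeds along the same lines, and we know of no other proof. Several axioms in [EHR23] are justified by coherence. This needs care, since formal diagrams in a duoidal category need not commute [Rom23] (Remark III.3).

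*Bimodules.* Garner and López Franco [GL16, §7] introduced the normalization of a duoidal category by bimodules. That it should induce produoidal normalization through presheaves is conjectured, with a sketch of the construction, in [EHR23, Appendix E-C]. We follow that suggestion. What we add is the derivation of both the structure and its universal property from Lemma IV.3. That lemma is a one-object form of an adjunction due to Cruttwell and Shulman [CS10, Proposition 5.14]; see also [FL25, §7.1]. We prove it directly. Lifting a second tensor by 2-categorical arguments is also the method of [AHL18].

*Profunctors and contours.* Produoidal categories and their convolution come from Booker and Street [BS13], who also record the duoidal category of endoprofunctors. Its $N$-bimodules are the Tambara modules of Pastro and Street [PS08], as noted in [EHR23, Appendix J]. Contours originate with Melliès and Zeilberger [MZ22]. Our argument for the contour adjunction is essentially that of [EHR23], and we include it for completeness.

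### D. Contributions

We reprove the main theorem of [EHR23] for an arbitrary monoidal category (Theorem V.2), including the contour adjunction (Theorem III.4) and the free normalization of an arbitrary produoidal category (Theorem IV.5). Sections II and III arrange known material. The new argument is in Section IV, and Section V specializes it to contexts.

Apart from the Yoneda lemma and Mac Lane's coherence theorem, we quote two classical facts: Day convolution (Fact II.3) and the tensor product of bimodules (Fact IV.1). Each concerns only one monoidal structure. No result of [EHR23] is assumed.

## II. Presheaves and Virtual Structures

We compose arrows in diagrammatic order, $f ⨾ g$, and we write $UH$ for the functor $H$ followed by $U$. The categories $\mathbb C,\mathbb V,\mathbb W$ are small, after enlarging the universe if necessary. Monoidal categories need not be strict, although we usually omit their constraints. The words *lax*, *monoid* and *monoidal transformation* refer to $\otimes$. A lax functor $G$ has constraints $G_2\colon GX\otimes GY\to G(X\otimes Y)$ and $G_0\colon I\to GI$.

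### A. Duoidal and Produoidal Categories

**Definition II.1** (Duoidal category, [AM10, BS13])**.** A *duoidal category* is a monoidal category $(\mathbb A,\otimes,I)$ with a second monoidal structure $(\triangleleft,N)$. The functors $\triangleleft\colon\mathbb A\times\mathbb A\to\mathbb A$ and $N\colon 1\to\mathbb A$ are lax, and the associator and unitors of $\triangleleft$ are monoidal transformations. The lax constraints are the *laxators*
$$\psi_2\colon (X\triangleleft Y)\otimes(Z\triangleleft W)\to(X\otimes Z)\triangleleft(Y\otimes W),$$
$$\psi_0\colon I\to I\triangleleft I,\qquad \varphi_2\colon N\otimes N\to N,\qquad \varphi_0\colon I\to N.$$
In particular, $N$ is a monoid. The category is *normal* if $\varphi_0$ is invertible.

A *duoidal functor* is a lax functor $G$ with monoidal transformations $\mu\colon GX\triangleleft GY\to G(X\triangleleft Y)$ and $\nu\colon N\to GN$ that satisfy the usual associativity and unit axioms for $\triangleleft$.

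**Definition II.2** (Produoidal category, [BS13, EHR23])**.** A *produoidal category* is a category $\mathbb V$ with the same data and axioms, except that its tensors and units are profunctors
$$\mathbb V(A;X\otimes Y),\qquad \mathbb V(A;X\triangleleft Y),\qquad \mathbb V(A;I),\qquad \mathbb V(A;N).$$
Their elements are called *splits* and *units*. Nested expressions denote coends; for example,
$$\mathbb V(A;X\otimes(Y\triangleleft Z))=\int^{B}\mathbb V(A;X\otimes B)\times\mathbb V(B;Y\triangleleft Z).$$
It is *normal* if $\varphi_0$ is invertible. A *produoidal functor* is a functor $F\colon\mathbb V\to\mathbb W$ with natural maps $\mathbb V(A;X\otimes Y)\to\mathbb W(FA;FX\otimes FY)$, and likewise for $\triangleleft,I,N$, that preserve associators, unitors and laxators.

### B. Convolution

Write $\widehat{\mathbb V}=[\mathbb V^{op},\mathbf{Set}]$, write $y$ for the Yoneda embedding, and write $F^*\colon\widehat{\mathbb W}\to\widehat{\mathbb V}$ for restriction along $F$. A functor of several variables is *cocontinuous* if it preserves colimits in each variable separately.

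**Fact II.3** (Day [Day70])**.** Promonoidal structures on $\mathbb V$ correspond, up to canonical isomorphism, to cocontinuous monoidal structures on $\widehat{\mathbb V}$. The unit is $\mathbb V(-;I)$, and
$$\mathbb V(A;X\otimes Y)=(yX\otimes yY)(A),\qquad (P\otimes Q)(A)=\int^{X,Y}\mathbb V(A;X\otimes Y)\times PX\times QY.$$

**Lemma II.4** (Dictionary)**.**

1. *Produoidal structures on $\mathbb V$ correspond in the same way to duoidal structures on $\widehat{\mathbb V}$ with cocontinuous tensors. One is normal exactly when the other is.*
2. *Produoidal structures on a functor $F\colon\mathbb V\to\mathbb W$ are in bijection with duoidal structures on $F^*$, compatibly with composition.*

*Proof.* See Appendix A. ∎

## III. Spliced Arrows as Representable Endoprofunctors

Fix a monoidal category $\mathbb C$. A presheaf on $\mathbb C\times\mathbb C^{op}$ is an endoprofunctor $P(A;B)$ of $\mathbb C$, whose actions we write as $f ⨾ p ⨾ g$. Endoprofunctors have two cocontinuous tensors.

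- *Convolution* $P\otimes Q$ comes from the tensor of $\mathbb C\times\mathbb C^{op}$. It is generated by elements $p\otimes q$, subject to naturality in all four variables. Its unit is $I=y(I,I)$, with generator $\iota$.
- *Composition* $(P\triangleleft Q)(A;B)=\int^X P(A;X)\times Q(X;B)$ has elements $p\,|\,q$, subject to $(p ⨾ f)\,|\,q=p\,|\,(f ⨾ q)$. Its unit is $N=\mathbb C(-;-)$.

**Proposition III.1.** *Endoprofunctors form a duoidal category, in which $\varphi_2$ is the tensor of arrows of $\mathbb C$ and*
$$\psi_2\big((p\,|\,p')\otimes(q\,|\,q')\big)=(p\otimes q)\,|\,(p'\otimes q'),\qquad \psi_0(\iota)=\iota\,|\,\iota,\qquad\varphi_0(\iota)=\mathrm{id}_I. \tag{1}$$

*Proof.* See Appendix B. ∎

**Definition III.2** (Spliced monoidal arrows)**.** Let $\mathcal T\mathbb C$ be the corresponding produoidal structure on $\mathbb C\times\mathbb C^{op}$.

By the Yoneda lemma, $y(X,Y)\otimes y(X',Y')\cong y(X\otimes X',Y\otimes Y')$ and
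$$\big(y(X_1,Y_1)\triangleleft\dots\triangleleft y(X_n,Y_n)\big)(A;B)\cong\mathbb C(A;X_1)\times\mathbb C(Y_1;X_2)\times\dots\times\mathbb C(Y_n;B). \tag{2}$$
So morphisms are pairs $f ⨾ \square ⨾ g$, sequential splits are triples $f ⨾ \square ⨾ g ⨾ \square ⨾ h$, and parallel splits are pairs $f ⨾ (\square\otimes\square) ⨾ g$. Sequential units are arrows $A\to B$, and parallel units are pairs $A\to I$, $I\to B$. These are the spliced monoidal arrows of [EHR23], with the same structure maps, which are tabulated in Appendix B. A strict monoidal functor acts on these tuples componentwise, which makes $\mathcal T$ a functor.

**Remark III.3.** Let $\mathbb C$ be the one-object monoidal category $(\mathbb N,+)$. Applying $\varphi_0$ to either factor gives two maps $I\triangleleft I\to I$. They send $(a,b,c)$ to $(a+b,c)$ and to $(a,b+c)$. Parallel maps built from laxators and unitors can therefore differ.

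**Theorem III.4** (Cofree produoidal category)**.** *The functor $\mathcal T$, from monoidal categories and strict monoidal functors to produoidal categories, has a left adjoint $\mathcal D$, the monoidal contour.*

*Proof.* See Appendix B. ∎

## IV. Normalization by Bimodules

### A. One Tensor

Let $\mathbb A$ be a cocomplete monoidal category with cocontinuous tensor, and let $M$ be a monoid in it.

**Fact IV.1** (Tensor product of bimodules; see, e.g., [GL16, §7.1])**.** The $M$-bimodules form a monoidal category $\mathbb B$ with unit $M$. Its tensor is the coequalizer $P\otimes Q\twoheadrightarrow P\otimes_MQ$ of the two inner actions, and it is cocontinuous. Its associator is induced by that of $\mathbb A$, and its unitors by the actions. The forgetful functor $U\colon\mathbb B\to\mathbb A$ is faithful and creates colimits. It is lax, with $U_2$ the quotient map and $U_0$ the unit of $M$.

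**Definition IV.2** (Pointed functor)**.** Let $\mathbb E$ be a monoidal category. A *pointed functor* on $\mathbb E$ is a lax functor $G\colon\mathbb E\to\mathbb A$ with a monoid map $g\colon M\to GI$, called its *point*. A map $(G,g)\to(G',g')$ is a monoidal transformation $\theta$ with $g ⨾ \theta_I=g'$.

If $H\colon\mathbb E\to\mathbb B$ is lax, then $UH$ is pointed by the unit constraint $H_0\colon M\to HI$.

**Lemma IV.3** (Lifting)**.** *The assignment $H\mapsto(UH,H_0)$ is an isomorphism from the category of lax functors $\mathbb E\to\mathbb B$ and monoidal transformations to the category of pointed functors on $\mathbb E$.*

*Proof.* Suppose that $H$ is sent to $(G,g)$. The unit axioms of $H$ say that the left action on $HX$ is
$$M\otimes GX\xrightarrow{\,g\otimes\mathrm{id}\,}GI\otimes GX\xrightarrow{\,G_2\,}G(I\otimes X)\cong GX, \tag{3}$$
and that the right action is its mirror image. Moreover $H_0=g$ and $U_2 ⨾ H_2=G_2$. Since $U$ is faithful and $U_2$ is epic, $H$ is determined.

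Conversely, take any $(G,g)$. The axioms of $G$ make $GX$ a $GI$-bimodule, naturally in $X$. Restricting along $g$ gives an $M$-bimodule $HX$ with the actions (3). The associativity axiom of $G$ at $(I,X,Y)$, $(X,I,Y)$ and $(X,Y,I)$ says that $G_2$ is left linear, balanced and right linear. So $G_2$ descends to a natural bimodule map $H_2\colon HX\otimes_MHY\to H(X\otimes Y)$. Put $H_0=g$, which is a bimodule map because $g$ is multiplicative. Associativity of $H_2$ descends from that of $G_2$, and the unit axioms are (3). Since $g$ preserves units, $UH=G$ as lax functors.

Finally, let $\theta$ be a map of pointed functors. It commutes with both arrows of (3), so its components are bimodule maps. It commutes with $H_2$ because $U_2$ is epic, and with $H_0$ because it preserves points. So it lifts to a monoidal transformation, uniquely since $U$ is faithful. ∎

### B. Two Tensors

**Theorem IV.4** (Cofree normal duoidal category)**.** *Let $\mathbb A$ be a cocomplete duoidal category with $\otimes$ cocontinuous, and let $\mathbb B$ be its category of $N$-bimodules.*

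1. *$\mathbb B$ is normal duoidal, and $U$ is a duoidal functor whose $\mu$ and $\nu$ are identities.*
2. *If $\mathbb E$ is normal duoidal, every duoidal functor $G\colon\mathbb E\to\mathbb A$ equals $UH$ for exactly one duoidal functor $H\colon\mathbb E\to\mathbb B$.*

*Proof.* Let $\delta\colon N\to N\triangleleft N$ be the inverse of the unitor. It is a monoid map, because the unitors of $\triangleleft$ are monoidal.

*Part 1.* Pointed functors on any monoidal category can be multiplied by
$$(G,g)\triangleleft(G',g')=\big(G\triangleleft G',\ \delta ⨾ (g\triangleleft g')\big),$$
with unit the constant functor $(N,\mathrm{id})$. The associator $\alpha$ and unitors $\lambda,\rho$ of $\triangleleft$ are monoidal by hypothesis. They preserve points, by naturality and the identities
$$\delta ⨾ (\delta\triangleleft\mathrm{id}) ⨾ \alpha=\delta ⨾ (\mathrm{id}\triangleleft\delta),\qquad\delta ⨾ \lambda=\delta ⨾ \rho=\mathrm{id},$$
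which hold in every monoidal category.

Now apply Lemma IV.3. Define the lax functor $\triangleleft\colon\mathbb B^2\to\mathbb B$ as the lift of $(U\pi_1,\mathrm{id})\triangleleft(U\pi_2,\mathrm{id})$, and define $N\colon1\to\mathbb B$ as the lift of $(N,\mathrm{id})$. For lax functors $H,H'$ into $\mathbb B$, the functor $H\triangleleft H'$ is then the lift of $(UH,H_0)\triangleleft(UH',H'_0)$. Hence $\alpha,\lambda,\rho$ lift to invertible monoidal transformations. They satisfy the pentagon and triangle equations because $U$ is faithful.

So $\mathbb B$ is duoidal, and $U$ preserves its second structure strictly. The laxator $\varphi_0$ of $\mathbb B$ is the point of $(N,\mathrm{id})$, which is an identity.

*Part 2.* By Lemma IV.3, a lax lift $H$ of $G$ is a monoid map $g\colon N\to GI$. The transformations $\nu$ and $\mu$ lift, uniquely, exactly when they preserve points, that is, when
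$$\nu=g ⨾ G\varphi_0, \tag{4}$$
$$\delta ⨾ (g\triangleleft g) ⨾ \mu_{I,I}=g ⨾ G\psi_0. \tag{5}$$
Their lifts then satisfy the associativity and unit axioms because $U$ is faithful. So we must show that (4) and (5) have exactly one solution.

In $\mathbb E$, the map $\varphi_0\colon I\to N$ is an isomorphism of monoids. Thus (4) has the unique solution
$$g=\nu ⨾ (G\varphi_0)^{-1},$$
and this is a monoid map.

To check (5), compose both sides with the isomorphism $G(\varphi_0\triangleleft\varphi_0)$. By naturality of $\mu$, the left side becomes $\delta ⨾ (\nu\triangleleft\nu) ⨾ \mu_{N,N}$. Since $\delta$ preserves units, $\psi_0 ⨾ (\varphi_0\triangleleft\varphi_0)=\varphi_0 ⨾ \delta$, and so the right side becomes $\nu ⨾ G\delta$. These agree by the unit axiom for $\mu$ and $\nu$. ∎

### C. Virtual Tensors

**Theorem IV.5** (Free normal produoidal category)**.** *For each produoidal category $\mathbb V$ there is a normal produoidal category $\mathcal N\mathbb V$, with the same objects and with*
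$$\begin{aligned}
\mathcal N\mathbb V(A;X)&=\mathbb V(A;N\otimes X\otimes N),\\
\mathcal N\mathbb V(A;X\otimes Y)&=\mathbb V(A;N\otimes X\otimes N\otimes Y\otimes N),\\
\mathcal N\mathbb V(A;X\triangleleft Y)&=\mathbb V(A;(N\otimes X\otimes N)\triangleleft(N\otimes Y\otimes N)),\\
\mathcal N\mathbb V(A;I)=\mathcal N\mathbb V(A;N)&=\mathbb V(A;N).
\end{aligned}$$
*There is a produoidal functor $\eta\colon\mathbb V\to\mathcal N\mathbb V$ through which every produoidal functor from $\mathbb V$ to a normal produoidal category factors uniquely. Hence $\mathcal N$ is left adjoint to the full inclusion of normal produoidal categories, and the induced monad is idempotent.*

*Proof.* Take $\mathbb A=\widehat{\mathbb V}$. Bimodules are the algebras of the monad $N\otimes-\otimes N$. Write $K_X=N\otimes yX\otimes N$ for the free bimodule on $yX$, and define
$$\mathcal N\mathbb V(A;X)=\mathbb B(K_A;K_X)\cong K_X(A).$$
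The free bimodule functor gives an identity-on-objects functor $\eta\colon\mathbb V\to\mathcal N\mathbb V$. The monad is cocontinuous, so
$$(N\otimes P\otimes N)(A)\cong\int^{X\in\mathbb V}\mathcal N\mathbb V(A;X)\times PX.$$
An algebra structure on $P$ is therefore a functorial action of the arrows of $\mathcal N\mathbb V$ extending that of $\mathbb V$. This identifies $\mathbb B$ with $\widehat{\mathcal N\mathbb V}$, the functor $U$ with $\eta^*$, and the $K_X$ with the representables.

The tensor $\otimes_N$ is cocontinuous, and so is $\triangleleft$, because $U$ preserves it and creates colimits. By Theorem IV.4(1) and Lemma II.4, the category $\mathcal N\mathbb V$ is normal produoidal and $\eta$ is produoidal. The displayed formulas follow from $N\otimes_NN\cong N$.

Let $F\colon\mathbb V\to\mathbb W$ be produoidal, with $\mathbb W$ normal. We claim that any functor $H\colon\widehat{\mathbb W}\to\widehat{\mathcal N\mathbb V}$ with $\eta^*H=F^*$ is restriction along a unique extension $\bar F$ of $F$. Indeed, an arrow $k\in\mathcal N\mathbb V(A;X)$ gives maps
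$$(HP)(k)\colon P(FX)\to P(FA),$$
natural in $P$. By the Yoneda lemma, they equal $P(\bar Fk)$ for a unique $\bar Fk\colon FA\to FX$. This uniqueness makes $\bar F$ a functor extending $F$, and $H=\bar F^*$.

By Lemma II.4(2), produoidal extensions of $F$ along $\eta$ are thus in bijection with duoidal lifts of $F^*$ along $U$. By Theorem IV.4(2), there is exactly one. ∎

## V. Monoidal Contexts as Free Bimodules

We first recall the algebra of contexts from [EHR23, §VI and Appendix F].

**Definition V.1** (Monoidal contexts)**.** A *row* with $k\geq1$ holes is a formal expression
$$\mathrm{id}_{M_0}\otimes\blacksquare\otimes\mathrm{id}_{M_1}\otimes\dots\otimes\blacksquare\otimes\mathrm{id}_{M_k},$$
where each hole has an input type and an output type. A *context of shape* $(k_1,\dots,k_n)$ is a well-typed expression $f_0 ⨾ r_1 ⨾ f_1 ⨾ \dots ⨾ r_n ⨾ f_n$, where the $f_i$ are arrows of $\mathbb C$ and $r_i$ is a row with $k_i$ holes. Contexts are taken up to dinaturality in the objects $M_j$, so arrows may slide along wires.

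The objects of $\mathcal M\mathbb C$ are pairs of objects of $\mathbb C$. Its morphisms, sequential splits and parallel splits are the contexts of shapes $(1)$, $(1,1)$ and $(2)$. Both kinds of units are arrows of $\mathbb C$.

To *fill* a hole, we write a context in its place and expand by functoriality of $\otimes$. For instance, filling $\mathrm{id}\otimes\blacksquare\otimes\mathrm{id}$ with $h ⨾ r ⨾ k$ gives
$$(\mathrm{id}\otimes h\otimes\mathrm{id}) ⨾ (\mathrm{id}\otimes r\otimes\mathrm{id}) ⨾ (\mathrm{id}\otimes k\otimes\mathrm{id}).$$
The operations of $\mathcal M\mathbb C$ are as follows.

- Identities are bare holes. Composition, the actions of morphisms, and the unitors are given by filling.
- The associators match nested splits that fill to the same context of shape $(1,1,1)$ or $(3)$.
- The laxator $\psi_2$ fills a parallel split with two sequential splits, row by row. It returns the nested split that fills to the same context of shape $(2,2)$.
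- The laxator $\varphi_0$ is the identity, and $\psi_0,\varphi_2$ are the unit isomorphisms.

That these operations are well defined and satisfy the axioms is part of the theorem.

**Theorem V.2** (Earnshaw, Hefford and Román)**.** *For every monoidal category $\mathbb C$, contexts form a normal produoidal category, and*
$$\mathcal M\mathbb C\cong\mathcal N\mathcal T\mathbb C .$$
*Here $\mathcal T\mathbb C$ is the cofree produoidal category over $\mathbb C$, and $\mathcal N\mathcal T\mathbb C$ is the free normal produoidal category over $\mathcal T\mathbb C$.*

*Proof.* The universal properties are Theorems III.4 and IV.5. It remains to see that Definition V.1 describes $\mathcal N\mathcal T\mathbb C$.

*Elements.* Write $\blacksquare$ for the generator of the free bimodule $K_{(X,Y)}$. In a convolution product, the Yoneda lemma turns each factor $N$ into a wire and each representable factor into a hole. For example,
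$$K_{(X,Y)}(A;B)\cong\int^{M,M'}\mathbb C(A;M\otimes X\otimes M')\times\mathbb C(M\otimes Y\otimes M';B).$$
In the same way, for pairs $x_1,\dots,x_k$, the bimodule
$$K_{x_1}\otimes_N\dots\otimes_NK_{x_k}\cong N\otimes yx_1\otimes N\otimes\dots\otimes yx_k\otimes N$$
consists of the contexts of shape $(k)$. As in (2), a $\triangleleft$-product of such bimodules consists of the contexts of shape $(k_1,\dots,k_n)$. Each context corresponds to the value of its own formula, reading wires as actions of $N$, the tensor between holes as $\otimes_N$, and the composition between rows as the bar $|$.

*Nesting.* Nesting $t$ into a hole of $s$ means applying to that factor the bimodule map $\blacksquare\mapsto t$. The result is the formula of $s$ with $t$ written in the hole. Arrows move out of tensors by naturality of $p\otimes q$. Wires act on $N$ by the tensor of $\mathbb C$. They act on a $\triangleleft$-product by (3), with point $\delta(\mathrm{id})=\mathrm{id}\,|\,\mathrm{id}$, so (1) gives
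$$\mathrm{id}_M\otimes(p\,|\,q)\otimes\mathrm{id}_{M'}=(\mathrm{id}_M\otimes p\otimes\mathrm{id}_{M'})\,|\,(\mathrm{id}_M\otimes q\otimes\mathrm{id}_{M'}).$$
These are the rules for filling. In particular, composition and the actions of morphisms are as stated.

*Structure maps.* The associators of bimodules only rebracket $p\otimes q\otimes r$ or $p\,|\,q\,|\,r$, so they leave the filled context unchanged. The unitors let an arrow of $\mathbb C$ act, in parallel or in sequence, and this is filling with that arrow. Since $U$ is duoidal and $U_2$ is surjective, $\psi_2$ is still given by (1), which is filling row by row. Finally, the construction in Theorem IV.4 gives $\varphi_0=\mathrm{id}$, $\psi_0=\delta$ and $\varphi_2\colon N\otimes_NN\cong N$. ∎

## VI. Conclusions

The only duoidal axioms that we verified by hand are those of endoprofunctors, where they follow from formula (1) on generators. The lifting lemma carries them to every normalization, and so to contexts. The same lemma replaces the construction of a monad and the classification of its algebras by equation (4).

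### A. Further Work

**Lenses.** In [EHR23, §VII], lenses over a symmetric monoidal category receive a similar universal property. The corresponding change here would be to use symmetric lax functors and modules over a commutative monoid, as in the braided normalization of [GL16]. We have not spelled out that variant.

## Appendix A. Presheaves and Virtual Structures

*Proof of Lemma II.4.* Apply Fact II.3 to each tensor. Let $E$ be an expression in $\otimes,\triangleleft,I,N$ in which each variable occurs once. It defines a cocontinuous functor on presheaves, so
$$E(P_1,\dots,P_n)(A)\cong\int^{X_1,\dots,X_n}\mathbb V(A;E(X_1,\dots,X_n))\times P_1X_1\times\dots\times P_nX_n .$$
We write its elements as $s[p_1,\dots,p_n]$. This element is the image of $s$ under the maps $p_i\colon yX_i\to P_i$.

*Part 1.* A natural transformation between two such functors, given on representables, extends uniquely to all presheaves. So the laxators of $\mathbb V$ and of $\widehat{\mathbb V}$ determine each other, and each axiom holds for one exactly when it holds for the other. The map $\varphi_0$ is the same on both sides.

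*Part 2.* For presheaves $P_i$ on $\mathbb W$, an element $s[p_1,\dots,p_n]$ of $E(F^*P_1,\dots,F^*P_n)$ is the image of $s[\mathrm{id},\dots,\mathrm{id}]$ under the maps $p_i\colon yFX_i\to P_i$. Hence a transformation
$$E(F^*P_1,\dots,F^*P_n)\to F^*E'(P_1,\dots,P_n),$$
natural in the $P_i$, is determined by its values on the elements $s[\mathrm{id},\dots,\mathrm{id}]$. These values form a natural family
$$\theta\colon\mathbb V(A;E(X_1,\dots,X_n))\to\mathbb W(FA;E'(FX_1,\dots,FX_n)).$$
Conversely, every such family gives a transformation $s[p_1,\dots,p_n]\mapsto(\theta s)[p_1,\dots,p_n]$.

Taking $E=E'$ to be $\otimes$, $I$, $\triangleleft$ and $N$ matches the four constraints of $F^*$ with the four components of $F$. Each axiom of a duoidal functor equates two transformations of the displayed form, for an associator, unitor or laxator $E\to E'$. On $s[\mathrm{id},\dots,\mathrm{id}]$, it says that $F$ preserves that structure map. The formula $s[p_1,\dots,p_n]\mapsto(Fs)[p_1,\dots,p_n]$ also shows compatibility with composition. ∎

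## Appendix B. Spliced Arrows

### A. Endoprofunctors

*Proof of Proposition III.1.* The formula for $\psi_2$ is natural in the outer variables. It respects the relation defining $\triangleleft$, because
$$\big((p ⨾ f)\otimes(q ⨾ g)\big)\,|\,(p'\otimes q')=\big((p\otimes q) ⨾ (f\otimes g)\big)\,|\,(p'\otimes q')=(p\otimes q)\,|\,\big((f ⨾ p')\otimes(g ⨾ q')\big).$$
It suffices to check the axioms of Definition II.1 on generators. When $\mathbb C$ is not strict, each omitted constraint next to a bar cancels against its inverse on the other side.

- *$N$ is lax.* This is associativity and unitality of the tensor of arrows.
- *$\triangleleft$ is lax.* Both sides of the associativity axiom send $(p|p')\otimes(q|q')\otimes(r|r')$ to $(p\otimes q\otimes r)|(p'\otimes q'\otimes r')$. Both sides of the unit axioms send $\iota\otimes(p|p')$ and $(p|p')\otimes\iota$ to $p|p'$.
- *The associator is monoidal.* Both sides send $(p|p'|p'')\otimes(q|q'|q'')$ to $(p\otimes q)|(p'\otimes q')|(p''\otimes q'')$, and $\iota$ to $\iota|\iota|\iota$.
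- *The unitors are monoidal.* For the left unitor, this says that $(f\otimes g) ⨾ (p\otimes q)=(f ⨾ p)\otimes(g ⨾ q)$ and $\mathrm{id}_I ⨾ \iota=\iota$. The right unitor is symmetric. ∎

### B. Monoidal Contour

Let $\mathbb V$ be produoidal. Its *contour* $\mathcal D\mathbb V$ is the monoidal category with the following presentation.

There are two generating objects $X^L,X^R$ for each object $X$. For each morphism, split or unit $a$ of $\mathbb V$, there is a tuple $\langle a\rangle=(a_0,\dots)$ of generating arrows. It is typed like a spliced arrow of the same kind, with each $X$ replaced by $(X^L,X^R)$. For example, $a\in\mathbb V(A;X\triangleleft Y)$ gives
$$a_0\colon A^L\to X^L,\qquad a_1\colon X^R\to Y^L,\qquad a_2\colon Y^R\to A^R.$$

The first relations say that $\langle\mathrm{id}\rangle=(\mathrm{id},\mathrm{id})$, and that $\langle-\rangle$ takes the action of a morphism $b$ on any variable of $a$ to the action of $\langle b\rangle$ on $\langle a\rangle$. These relations are tacit in [EHR23]. The remaining ones are below: whenever the left equation holds in $\mathbb V$, we impose the right one componentwise. Here $1$ denotes an identity.

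| In $\mathbb V$ | In $\mathcal D\mathbb V$ |
|---|---|
| $\alpha_\triangleleft(a[b,1])=c[1,d]$ | $(a_0 ⨾ b_0,\ b_1,\ b_2 ⨾ a_1,\ a_2)=(c_0,\ c_1 ⨾ d_0,\ d_1,\ d_2 ⨾ c_2)$ |
| $\lambda_\triangleleft(a[b,1])=c$ | $(a_0 ⨾ b_0 ⨾ a_1,\ a_2)=(c_0,\ c_1)$ |
| $\rho_\triangleleft(a[1,b])=c$ | $(a_0,\ a_1 ⨾ b_0 ⨾ a_2)=(c_0,\ c_1)$ |
| $\alpha_\otimes(a[b,1])=c[1,d]$ | $(a_0 ⨾ (b_0\otimes1),\ (b_1\otimes1) ⨾ a_1)=(c_0 ⨾ (1\otimes d_0),\ (1\otimes d_1) ⨾ c_1)$ |
| $\lambda_\otimes(a[b,1])=c$ | $(a_0 ⨾ (b_0\otimes1),\ (b_1\otimes1) ⨾ a_1)=(c_0,\ c_1)$ |
| $\rho_\otimes(a[1,b])=c$ | $(a_0 ⨾ (1\otimes b_0),\ (1\otimes b_1) ⨾ a_1)=(c_0,\ c_1)$ |
| $\psi_2(a[b,c])=d[e,f]$ | $(a_0 ⨾ (b_0\otimes c_0),\ b_1\otimes c_1,\ (b_2\otimes c_2) ⨾ a_1)=(d_0 ⨾ e_0,\ e_1 ⨾ d_1 ⨾ f_0,\ f_1 ⨾ d_2)$ |
| $\psi_0(a)=b[c,d]$ | $(a_0,\ 1,\ a_1)=(b_0 ⨾ c_0,\ c_1 ⨾ b_1 ⨾ d_0,\ d_1 ⨾ b_2)$ |
| $\varphi_2(a[b,c])=d$ | $a_0 ⨾ (b_0\otimes c_0) ⨾ a_1=d_0$ |
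| $\varphi_0(a)=b$ | $a_0 ⨾ a_1=b_0$ |

*Proof of Theorem III.4.* A strict monoidal functor $\mathcal D\mathbb V\to\mathbb C$ is an interpretation of the generators that satisfies the relations. The first relations say that $a\mapsto\langle a\rangle$ is a functor $F\colon\mathbb V\to\mathcal T\mathbb C$ with natural maps on splits and units.

Since $\otimes$ and $I$ are representable in $\mathcal T\mathbb C$, the codomain of each structure map is a $\triangleleft$-product of at most three representables. By (2), its elements are tuples of arrows, with no quotient. Computing with (1), the first tuple in each row of the table results from applying $F$ and then the structure map. The second results from applying them in the other order. So the table holds exactly when $F$ is produoidal.

We obtain a bijection between strict monoidal functors $\mathcal D\mathbb V\to\mathbb C$ and produoidal functors $\mathbb V\to\mathcal T\mathbb C$. It is natural in $\mathbb C$ because $\mathcal T$ acts componentwise. Hence $\mathcal D\dashv\mathcal T$. ∎
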